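\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\Dt}{\mathsf D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Large shocks with nonconvex stress]
{Stability and instability of large--amplitude viscous shock waves for the one--dimensional viscoelastic system with nonconvex stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viscous shock waves of the one--dimensional viscoelastic system whose stress has one inflection point were shown to be stable in the 1990s, under restrictions on their strength. We remove these restrictions for all noncharacteristic shocks: when the viscosity is constant, every such shock is spectrally and nonlinearly stable. The two orientations of the inflection point behave differently. If the sound speed has a minimum there, stability holds for every strain--dependent viscosity, and also for sonic shocks. If it has a maximum there, we construct a stress and a smooth positive viscosity for which a monotone Lax profile has arbitrarily many unstable eigenvalues. The stability proofs use an effective velocity and anti--derivatives. In the first case a pair of weights cancels the coupling between the two equations. In the second case we estimate an interactive flux and an auxiliary functional from both ends of the profile.
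\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the one--dimensional system of viscoelasticity
\begin{equation}
\begin{cases}
v_t-u_x=0,\\
u_t-\sigma(v)_x=(\mu(v)u_x)_x,
\end{cases}
\qquad x\in\R,\quad t>0,
\label{1-1}
\end{equation}
subject to
\begin{equation}
(v,u)(x,0)=(v_0,u_0)(x)\longrightarrow(v_\pm,u_\pm)\quad\text{as }x\to\pm\infty .
\label{1-2}
\end{equation}
The unknowns are the strain $v$ and the velocity $u$. The stress $\sigma$ and the viscosity $\mu$ are smooth on an open interval containing $v_-\ne v_+$, and
\[
\sigma'(v)>0,\qquad \mu(v)>0 .
\]
With $\sigma=-p$, \eqref{1-1} is also the barotropic Navier--Stokes system in Lagrangian coordinates. We do not assume that $\sigma$ is convex or concave. If $\sigma''$ changes sign at most once, then one of the following holds on the interval between $v_-$ and $v_+$:
\begin{itemize}
\item[(A)] $\sigma'$ is first nonincreasing and then nondecreasing;
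\item[(B)] $\sigma'$ is first nondecreasing and then nonincreasing.
\end{itemize}
Either part may be empty. Model cases are $\sigma=v+v^3$ for (A) and $\sigma=\arctan v$ for (B).

\medskip

{\bf Background of study.} For a scalar viscous conservation law, the stability of a shock profile requires neither convexity of the flux nor smallness of the shock; see Jones, Gardner and Kapitula \cite{JGK} and Matsumura and Nishihara \cite{MN94}. For \eqref{1-1} with a convex pressure, the first stability theorem is due to Matsumura and Nishihara \cite{MN85}. Vasseur and Yao \cite{VY} and He and Huang \cite{HH} later treated all amplitudes by passing to an effective velocity.

The nonconvex case was initiated by Kawashima and Matsumura \cite{KM}, who proved the stability of weak shocks in case (A) with constant viscosity. Nishihara \cite{N} included sonic shocks, and Mei and Nishihara \cite{MeN} relaxed the assumptions on $\sigma'''$. Matsumura and Mei \cite{MM} treated case (B). All of these theorems restrict the strength of the shock. Recently Huang, Wang and Zhang \cite{HWZ} studied the superposition of a Liu shock and a rarefaction wave for the nonconvex system by the $a$--contraction method.

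For large shocks, Mascia and Zumbrun \cite{MZ} reduced nonlinear stability to a spectral condition. Barker, Lewicka and Zumbrun \cite{BLZ} tested this condition numerically for viscoelastic models and found stability. Barker, Freist\"uhler and Zumbrun \cite{BFZ} gave numerical evidence, for an artificial system, that a profile can be unstable although the inviscid shock is stable. To our knowledge, it has remained open whether large shocks of \eqref{1-1} are stable in cases (A) and (B), and whether \eqref{1-1} has any unstable Lax profile when $\sigma'>0$.

\medskip

{\bf Main difficulty and strategy.} We use an effective velocity and anti--derivatives, as do Zhao, Li, Li, Liu and Mei \cite{ZLLLM}, who studied a convex pressure with singular viscosity. They integrate the equations for the volume and the effective velocity, estimate a product of the two perturbations, and correct this interactive estimate by an auxiliary functional.

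The usual energy of the integrated system has a good sign only where the sound speed increases along particle paths. In case (A) this fails in a supersonic part of the layer. There we use two weights, of the quotient type familiar from \cite{KM,MN94}, and choose them so that the coupling terms cancel exactly.

In case (B) it fails in the subsonic part. Theorem \ref{thm4} below shows that no estimate valid for all viscosities can exist in this case. We therefore turn to the eigenvalue equations with constant viscosity. At low frequencies, the product of the two anti--derivatives is monotone in space. At the remaining frequencies we add an auxiliary functional to this product and propagate its positivity from both ends of the profile up to the inflection point. The Evans function is then controlled by a sum of positive terms.

\medskip

\noindent\textbf{Notation.}
Positive constants are written $c_0$ and $C$. An integral without limits is taken over $\R$. The norms of $L^2$ and $H^k$ are $\|\cdot\|$ and $\|\cdot\|_k$, and $\|f\|_w^2=\int wf^2$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$, and $\HH=\{\lambda\in\mathbb C:\re\lambda\ge0\}$.

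\medskip

{\bf Viscous shock waves.} A profile is a solution $(V,U)(z)$, $z=x-st$, of \eqref{1-1} with limits $(v_\pm,u_\pm)$. The symmetry $(x,u)\mapsto(-x,-u)$ allows us to assume $s<0$. Put
\[
m(v)=\frac{\sigma(v)-\sigma(v_-)}{s^2(v-v_-)} .
\]
The following existence statement is classical.

\begin{theorem}[Existence of the profile]\label{thm1}
A profile with speed $s<0$ exists if and only if
\begin{equation}
u_+-u_-=-s(v_+-v_-),\qquad m(v_+)=1,\qquad m(v)<1\ \text{ strictly between }v_-\text{ and }v_+ .
\label{1-3}
\end{equation}
It is unique up to a shift, $V$ is strictly monotone, and $\sigma'(v_-)\le s^2\le\sigma'(v_+)$.
\end{theorem}

We call the shock \emph{noncharacteristic} if both inequalities are strict, and \emph{sonic} otherwise. Let $g'=\mu$, and define the effective velocity and its profile by
\[
b=u-g(v)_x,\qquad B=U-g(V)_z .
\]

\medskip

{\bf Stability of viscous shock waves.} None of the results below restricts $|v_+-v_-|$. Set
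\[
w(z)=\frac1{1-m(V(z))}\quad(z<0),\qquad w(z)=1\quad(z\ge0).
\]
If $\sigma'(v_-)<s^2$, then $w\asymp1$. If $\sigma'(v_-)=s^2$ and $\sigma''(v_-)\neq0$, then $w\asymp1+|z|$ for $z<0$.

\begin{theorem}[Stability for every viscosity]\label{thm2}
Assume {\rm(A)}, and let $(V,U)$ be any profile, sonic or not. There is $\delta>0$ with the following property. If $(v_0-V,b_0-B)=(\phi_0',\psi_0')$ and
\[
\|(\phi_0,\psi_0)\|_w+\|(v_0-V,u_0-U)\|_1\le\delta,
\]
then \eqref{1-1}--\eqref{1-2} has a unique global solution with $(v-V,u-U)\in C([0,\infty);H^1)$, and
\[
\sup_{x\in\R}|(v,u)(x,t)-(V,U)(x-st)|\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}[Stability of noncharacteristic shocks]\label{thm3}
Let $(V,U)$ be a noncharacteristic profile. Assume either {\rm(A)}, or {\rm(B)} with constant $\mu$. Then the linearized operator has no eigenvalue in $\HH\setminus\{0\}$. Moreover, if $E_0=\|(v_0-V,u_0-U)\|_{L^1\cap H^3}$ is small enough, then the solution is global, and there is a shift $\xi(t)$ with $|\xi(t)|\le CE_0$ such that
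\begin{equation}
\|(v,u)(\cdot,t)-(V,U)(\cdot-st-\xi(t))\|_{L^p}\le CE_0(1+t)^{-\frac12(1-\frac1p)},\qquad 2\le p\le\infty .
\label{1-4}
\end{equation}
\end{theorem}

Thus, for constant viscosity and one inflection point, all noncharacteristic shocks are stable. In case (B), the assumption on the viscosity cannot be dropped.

\begin{theorem}[Unstable profiles]\label{thm4}
Let $v_-\ne v_+$, $s<0$ and $N\in\mathbb N$. There are smooth functions $\sigma$ and $\mu$, with $\sigma'>0$, $\mu>0$ and {\rm(B)}, such that \eqref{1-1} has a noncharacteristic profile of speed $s$ from $v_-$ to $v_+$ whose linearized operator has at least $N$ eigenvalues with positive real part.
\end{theorem}

Two questions are left open here. We do not treat sonic shocks in case (B). We also do not decide whether, for constant viscosity, stability persists with arbitrarily many inflection points; Remark \ref{rem} covers some such stresses.

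Section \ref{sec2} constructs the profile and the weights. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. Appendix \ref{app} contains the construction of the Evans function.

\section{Existence of shock profiles}\label{sec2}

\begin{proof}[Proof of Theorem \ref{thm1}]
One integration of the traveling wave equations gives $U-u_-=-s(V-v_-)$ and
\begin{equation}
\mu(V)V'=|s|\,(V-v_-)\,(1-m(V)).
\label{2-1}
\end{equation}
This scalar equation has an orbit from $v_-$ to $v_+$ exactly when $m(v_+)=1$ and $m<1$ in between. The orbit is strictly monotone and unique up to translation. Letting $v\to v_\pm$ in $m(v)<1$ gives the inequalities for $\sigma'(v_\pm)$.
\end{proof}

After replacing $(t,u,\sigma,\mu)$ by $(|s|t,\,u/|s|,\,\sigma/s^2,\,\mu/|s|)$, we may and do assume $s=-1$. We write
\[
\kappa(z)=\sigma'(V(z)),\qquad \nu(z)=\mu(V(z)),\qquad \kappa_\pm=\sigma'(v_\pm),
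\]
and abbreviate $m(V(z))$ to $m(z)$. From \eqref{2-1},
\begin{equation}
\nu m'=(\kappa-m)(1-m).
\label{2-2}
\end{equation}
For a noncharacteristic shock, $\kappa$ and $\nu$ reach their limits exponentially fast.

\begin{lemma}\label{weights}
Assume {\rm(A)}. There are locally Lipschitz functions $w_1\asymp w_2\asymp w$, with $|w_i'|\le Cw$, such that
\begin{equation}
w_2'\le w_1'\le0,\qquad w_1+\nu w_1'=\kappa w_2\qquad\text{a.e.}
\label{2-3}
\end{equation}
\end{lemma}

\begin{proof}
The function $e=|V-v_-|(\kappa-m)$ satisfies $e(-\infty)=0$ and $e'=|V-v_-|\kappa'$. By (A), it is first nonincreasing and then nondecreasing. It is positive somewhere, by \eqref{2-2} and $m<1=m(+\infty)$. Let $z_*=\inf\{z:e(z)>0\}$. Then $\kappa\le m$ for $z\le z_*$, and $\kappa'\ge0$ for $z>z_*$.

If $z_*=-\infty$, then $\kappa_-<1$, and we take $w_1=1$, $w_2=1/\kappa$. Otherwise $\kappa(z_*)=m(z_*)$, and we take
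\[
(w_1,w_2)=\Big(\frac{m}{1-m},\frac1{1-m}\Big)\quad(z\le z_*),\qquad
(w_1,w_2)=w_1(z_*)\Big(1,\frac1\kappa\Big)\quad(z\ge z_*).
\]
For $z<z_*$, \eqref{2-2} gives $\nu w_1'=\nu w_2'=(\kappa-m)/(1-m)\le0$, and \eqref{2-3} follows. For $z>z_*$, \eqref{2-3} follows from $\kappa'\ge0$. The bounds hold because $m$ and $\kappa$ lie between positive constants.
\end{proof}

\begin{remark}\label{rem}
Condition (A) is used only through Lemma \ref{weights}. For a noncharacteristic shock it can be replaced by the condition that $\max\{\kappa,1\}$ is nondecreasing, which allows any number of inflection points in the supersonic part. Indeed, put $M(z)=\sup_{z'\le z}\kappa(z')$ and
\[
w_1=\exp\int_z^\infty\frac{1-\kappa/M}{\nu},\qquad w_2=\frac{w_1}M .
\]
These weights are bounded, and \eqref{2-3} holds because $M\le1$ wherever $\kappa<M$.
\end{remark}

\section{Nonlinear asymptotic stability}\label{sec3}
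\subsection{The perturbed system and the a priori estimate}
We use the coordinates $(z,t)$ and write $\Dt=\partial_t+\partial_z$. Put
\[
r=v-V,\quad q=u-U,\quad G=g(V+r)-g(V),\quad \Sigma=\sigma(V+r)-\sigma(V).
\]
Then \eqref{1-1} becomes
\begin{equation}
\Dt r=q_z,\qquad \Dt q=(\Sigma+\Dt G)_z,\qquad \Dt G=\mu(v)q_z+(\mu(v)-\nu)V' .
\label{3-1}
\end{equation}
We use the standard local theory for this parabolic equation coupled with a transport equation; see \cite{Ka,MN85}. Small $H^1$ data have a unique solution with $(r,q)\in C([0,T];H^1)$ and $q_{zz}\in L^2(0,T;L^2)$, on a time interval that depends only on their $H^1$ norm.

Define $\phi$ and $\psi$ by solving $\Dt\phi=q$ and $\Dt\psi=\Sigma$ with data $(\phi_0,\psi_0)$. By \eqref{3-1}, $\phi_z=r$ and $\psi_z=q-G_z=b-B$. Hence
\begin{equation}
\Dt\phi=(\psi+G)_z,\qquad \Dt\psi=\Sigma .
\label{3-2}
\end{equation}
Let
\[
\mathcal E(t)=\|(\phi,\psi)(t)\|_w^2+\|(r,q)(t)\|_1^2,\qquad
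N(T)=\sup_{t\le T}\big(\|\psi(t)\|+\|(r,q)(t)\|_1\big).
\]
Since $\psi_z=q-G_z$, Sobolev's inequality gives $\|(\psi,r)\|_{L^\infty}\le CN(T)$ when $N(T)$ is small.

\begin{proposition}[A priori estimate]\label{apriori}
Assume {\rm(A)} and $\mathcal E(0)<\infty$. There are $\delta_1$ and $C$, independent of $T$, such that $N(T)\le\delta_1$ implies
\begin{equation}
\mathcal E(t)+\int_0^t\big(\|r\|_1^2+\|q_z\|_1^2\big)\le C\mathcal E(0),\qquad 0\le t\le T .
\label{3-3}
\end{equation}
\end{proposition}

\subsection{Weighted energy estimates}
\begin{lemma}\label{basic}
If $N(T)$ is small, then
\begin{equation}
\frac{d}{dt}\int\big(w_1\phi^2+w_2\psi^2\big)+c_0\|r\|_w^2\le0 .
\label{3-4}
\end{equation}
\end{lemma}

\begin{proof}
Test the two equations in \eqref{3-2} with $w_1\phi$ and $w_2\psi$. This gives
\begin{equation}
\frac12\frac{d}{dt}\int\big(w_1\phi^2+w_2\psi^2\big)
=\int\Big\{\frac{w_1'}2\phi^2+\frac{w_2'}2\psi^2-(w_1'\phi+w_1r)(\psi+G)+w_2\psi\Sigma\Big\}.
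\label{3-5}
\end{equation}
If $w$ is unbounded, we first use the weights $\min\{w_i,L\}$. Young's and Gronwall's inequalities then bound the truncated norms of $(\phi,\psi)$ in $L^\infty(0,T;L^2)$ and of $r$ in $L^2(0,T;L^2)$, uniformly in $L$. Dominated convergence justifies \eqref{3-5}.

We now use $w_2'\le w_1'\le0$ and the identity
\[
\phi^2+\psi^2-2\phi(\psi+G)=(\phi-\psi-G)^2-2\psi G-G^2 .
\]
They show that the integrand in \eqref{3-5} is at most
\[
-w_1rG-\frac{w_1'}2G^2+\psi\big(w_2\Sigma-w_1r-w_1'G\big).
\]
Insert $G=\nu r+O(r^2)$ and $\Sigma=\kappa r+O(r^2)$. By \eqref{2-3}, the coefficient of $\psi r$ vanishes, and the expression is at most
\[
-\frac\nu2(w_1+\kappa w_2)r^2+Cw(|r|+|\psi|)r^2 .
\]
This proves \eqref{3-4} for small $N(T)$.
\end{proof}

\begin{lemma}\label{higher}
If $N(T)$ is small, then
\[
\|(r,q)(t)\|_1^2+\int_0^t\big(\|r_z\|^2+\|q_z\|_1^2\big)\le C\|(r,q)(0)\|_1^2+C\int_0^t\|r\|^2 .
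\]
\end{lemma}

\begin{proof}
Let $\Pi=\int_0^r(\sigma(V+\eta)-\sigma(V))\,d\eta$. Then $\Pi\asymp r^2$ and $\Dt\Pi=\Sigma q_z+(\Sigma-\kappa r)V'$. Testing $\Dt\psi_z=\Sigma_z$ with $\psi_z$, and the equation for $q$ with $q$, we obtain
\begin{align*}
\frac d{dt}\int\Big(\frac{\psi_z^2}2+\Pi\Big)+\int\Sigma_zG_z&\le C\|r\|^2,\\
\frac d{dt}\int\Big(\frac{q^2}2+\Pi\Big)+\int\mu(v)q_z^2&\le C\|r\|\|q_z\|+C\|r\|^2 .
\end{align*}
Here $\Sigma_z=\sigma'(v)r_z+O(|r|)$ and $G_z=\mu(v)r_z+O(|r|)$. Thus $\int\Sigma_zG_z\ge c_0\|r_z\|^2-C\|r\|^2$. Since $G_z=q-\psi_z$, we also have $\|r_z\|\le C\|(r,q,\psi_z)\|$. This bounds $\|r\|_1^2+\|q\|^2$ and $\int_0^t\|(r_z,q_z)\|^2$ as claimed.

Finally, test the equation for $q$ with $-q_{zz}$:
\begin{equation}
\Big|\frac12\frac d{dt}\|q_z\|^2+\int\mu(v)q_{zz}^2\Big|
\le C\|q_{zz}\|\big(\|r\|_1+\|q_z\|+\|r_z\|\|q_z\|_{L^\infty}\big).
\label{3-6}
\end{equation}
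We have $\|r_z\|\|q_z\|_{L^\infty}\le CN(T)\|q_z\|^{1/2}\|q_{zz}\|^{1/2}$. Young's inequality completes the proof.
\end{proof}

Lemmas \ref{basic} and \ref{higher} together prove Proposition \ref{apriori}.

\subsection{Global solutions and their large--time behavior}
\begin{proof}[Proof of Theorem \ref{thm2}]
Since $N(T)^2\le C\sup_{t\le T}\mathcal E(t)$, the local theory and Proposition \ref{apriori} give a global solution for small $\delta$, and \eqref{3-3} holds for all $t$. By \eqref{3-3}, \eqref{3-6} and $\frac d{dt}\|r\|^2=2\int rq_z$, both $\|r\|^2$ and $\|q_z\|^2$ belong to $W^{1,1}(0,\infty)$. Hence they tend to zero. The conclusion follows from $\|f\|_{L^\infty}^2\le2\|f\|\|f_z\|$.
\end{proof}

\section{Spectral stability}\label{sec4}
From now on the shock is noncharacteristic, so that $\kappa_-<1<\kappa_+$.

\subsection{The eigenvalue equations}
The eigenvalue problem for \eqref{3-1} is
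\[
\lambda r+r'=q',\qquad \lambda q+q'=\big(\nu q'+(\kappa+\nu')r\big)' .
\]
For $\lambda\ne0$, define
\[
\lambda\phi=q-r,\qquad \lambda\chi=\nu q'+(\kappa+\nu')r-q,\qquad \psi=\chi-\nu r .
\]
Then $\phi'=r$ and $\chi'=q$, and we obtain the linearization of \eqref{3-2}:
\begin{equation}
\lambda\phi+\phi'=\chi',\qquad \lambda\psi+\psi'=\kappa\phi',\qquad \chi=\psi+\nu\phi' .
\label{4-1}
\end{equation}
With $y=\chi-\psi$ and $X=(\phi,\chi,y)$, this reads
\begin{equation}
\nu X'=\A(\nu\lambda,\kappa)X,\qquad
\A(\lambda,\kappa)=\begin{pmatrix}0&0&1\\ \lambda&0&1\\ \lambda&\lambda&1-\kappa-\lambda\end{pmatrix}.
\label{4-2}
\end{equation}
For $\kappa>0$ and $\lambda\in\HH\setminus\{0\}$, the matrix $\A(\lambda,\kappa)$ has one eigenvalue $\gamma(\lambda,\kappa)$ with positive real part and two with negative real part; see Appendix \ref{app}. An eigenvector for any eigenvalue $\gamma$ is
\[
\mathbf e(\gamma)=(1,\ 1+\lambda/\gamma,\ \gamma).
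\]
Consequently, $\lambda\in\HH\setminus\{0\}$ is an eigenvalue exactly when \eqref{4-2} has a nonzero solution that decays exponentially at both ends. We use this as the definition when $\kappa$ does not come from a profile.

\begin{lemma}\label{specA}
If \eqref{2-3} has a Lipschitz solution with $w_1\asymp w_2\asymp1$, then there is no eigenvalue in $\HH\setminus\{0\}$. This applies in case {\rm(A)}, and whenever $\kappa$ is nondecreasing.
\end{lemma}

\begin{proof}
Apply the computation of Lemma \ref{basic}, with $G=\nu r$ and $\Sigma=\kappa r$, to the real and imaginary parts of $e^{\lambda t}(\phi,\psi)$. The sum is
\[
2\re\lambda\int\big(w_1|\phi|^2+w_2|\psi|^2\big)+\int\nu(w_1+\kappa w_2)|\phi'|^2\le0 .
\]
Hence $\phi=0$, and then $\chi=\psi=0$. For nondecreasing $\kappa$, take $w_1=1$ and $w_2=1/\kappa$.
\end{proof}

In the rest of this section the viscosity is constant, except in the last proof. By scaling $(x,t)$ we take $\nu=1$. The coefficient $\kappa$ is any positive Lipschitz function that tends exponentially to positive limits $\kappa_\pm$.

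\begin{proposition}[Evans function]\label{evans}
For $\lambda\in\HH\setminus\{0\}$, the solutions of \eqref{4-2} that decay at $-\infty$ are the multiples of a solution
\[
X(z)=e^{\gamma z}\big(\mathbf e(\gamma)+o(1)\big),\qquad\gamma=\gamma(\lambda,\kappa_-).
\]
Let $\tilde X=(\tilde\phi,\tilde\chi,\tilde y)$ be the corresponding solution for the reflected coefficient $\kappa(-z)$. Then
\begin{equation}
D(\lambda)=\chi(z)\tilde\phi(-z)+\phi(z)\tilde\chi(-z)+\lambda^{-1}y(z)\tilde y(-z)
\label{4-3}
\end{equation}
is independent of $z$ and vanishes exactly at the eigenvalues.

If $\kappa_-<1<\kappa_+$, then $D$ is analytic for $\re\lambda>0$, extends continuously to $\HH$, and $D(0)>0$. For the family $\kappa_h=\min\{\kappa,h\}$, $h\ge\kappa_+$, it is jointly continuous in $(\lambda,h)$.
\end{proposition}

The proof is in Appendix \ref{app}. The next bound is of the type used in \cite{BHRZ}.

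\begin{lemma}\label{bound}
Every eigenvalue in $\HH\setminus\{0\}$ satisfies $2|\lambda|\le(1+\sqrt{\sup\kappa})^2$.
\end{lemma}

\begin{proof}
From \eqref{4-1},
\[
\lambda\chi+\chi'=\chi''+\kappa\phi',\qquad \chi''=\lambda\phi'+\phi'' .
\]
Let $\tau=\re\lambda$. Test the first equation with $\bar\phi'$, and use $\bar\phi'-\lambda\bar\phi=\bar\chi'-2\tau\bar\phi$ and $\re\int\bar\phi\chi'=\tau\|\phi\|^2$. We find
\[
\int(\tau+\kappa)|\phi'|^2+2\tau^2\|\phi\|^2=\|\chi'\|^2 .
\]
In particular $\chi'\not\equiv0$. Testing the same equation with $\bar\chi$ now gives
\[
\big|\lambda\|\chi\|^2+\|\chi'\|^2\big|\le(1+\sqrt{\sup\kappa})\,\|\chi\|\|\chi'\| .
\]
Since $\tau\ge0$, the square of the left side is at least $2|\lambda|\|\chi\|^2\|\chi'\|^2$.
\end{proof}

\subsection{Interactive estimates}
In this subsection $\lambda=i\omega$ with $\omega>0$, and $X$ is the solution in Proposition \ref{evans}. We make no assumption on the sign of $\kappa_\pm-1$. Define
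\[
S=\re(\bar\phi\chi),\qquad K=S-\frac12|\phi|^2-\frac1{2\kappa}|\psi|^2 .
\]
Equations \eqref{4-1} give
\begin{equation}
S'=\re\big(\bar y(\phi+\chi)\big),\qquad K'=|y|^2+\frac{\kappa'}{2\kappa^2}|\psi|^2 .
\label{4-4}
\end{equation}
Since $K(-\infty)=0$ and $y\ne0$ near $-\infty$,
\begin{equation}
K>0\ \text{ on }(-\infty,z_0]\quad\text{if $\kappa$ is nondecreasing there}.
\label{4-5}
\end{equation}
In particular, $K>0$ and $S>0$ on the mode $e^{\gamma z}\mathbf e(\gamma)$ of any constant coefficient $\kappa>0$.

\begin{lemma}[Low frequencies]\label{low}
If $0<\omega\le1$, then $S$ is positive and increasing on $\R$. Hence $i\omega$ is not an eigenvalue.
\end{lemma}

\begin{proof}
Let $E=\phi+\chi$. Where $S>0$ we have $E\ne0$, and $f=\phi/E$ satisfies $\re f>|f|^2$. Therefore $j:=1+\re f\in(1,2)$. Write $y/(\lambda E)=\alpha-i\beta$ with $\alpha,\beta$ real. From
\[
E'=\lambda\phi+2y,\qquad y'=\lambda E+(1-\kappa-\lambda)y,
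\]
we obtain, with $d=1-\kappa+\omega\im f$,
\begin{gather*}
S'=\omega\beta|E|^2,\\
\alpha'=1+d\alpha-\omega j\beta-4\omega\alpha\beta,\qquad
\beta'=d\beta+\omega j\alpha+2\omega(\alpha^2-\beta^2).
\end{gather*}
Two consequences are
\begin{align}
\alpha+\beta=0&\ \Longrightarrow\ (\alpha+\beta)'=1-2\omega j\beta+4\omega\beta^2\ge1-\tfrac14\omega j^2>0,
\label{4-6}\\
\beta=0<\alpha&\ \Longrightarrow\ \beta'>0 .
\label{4-7}
\end{align}

We claim that
\begin{equation}
S>0,\qquad\beta>0,\qquad\alpha+\beta>0
\label{4-8}
\end{equation}
on $\R$. Consider first the mode of a constant coefficient $\kappa>0$. There $S>0$ and $S'=2S\re\gamma$, so $\beta>0$. Both $\alpha$ and $\beta$ are constant in $z$, so $\alpha+\beta\ne0$ by \eqref{4-6}. Since $\lambda E/y=\gamma+\lambda+\kappa-1$, we have $\alpha>0$ when $\kappa\ge1$. By continuity in $\kappa$, $\alpha+\beta>0$ for all $\kappa>0$.

It follows that \eqref{4-8} holds for $X$ near $-\infty$. At a first point where it fails, $S$ is still positive, because it has been increasing. Then either $\alpha+\beta=0$, or $\beta=0<\alpha$. These possibilities contradict \eqref{4-6} and \eqref{4-7}, respectively.
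\end{proof}

For $\omega\ge1$ we correct $S$ by an auxiliary functional and set
\[
\Phi=2\omega S+2\re\big((1+i)\bar y\phi\big)-|\phi|^2-|y|^2 .
\]

\begin{lemma}[The remaining frequencies]\label{high}
If $\omega\ge1$ and $\kappa$ is nondecreasing on $(-\infty,z_0]$, then $\phi(z_0)\ne0$ and $\Phi(z_0)>0$.
\end{lemma}

\begin{proof}
By \eqref{4-5}, $K>0$ on $(-\infty,z_0]$, and so $\phi\ne0$ there. The main step is to show that
\begin{equation}
K>0\ \text{ and }\ \Phi=0\quad\Longrightarrow\quad\Phi'>0 .
\label{4-9}
\end{equation}
Multiply $X$ by a constant so that $\phi=1$ at the point in question. Write $y=y_1+iy_2$ and $\psi=\psi_1+i\psi_2$, and put
\[
a=1+y_1-y_2,\qquad n=1-y_1-y_2,\qquad R=\omega(2S-1).
\]
Then $S=y_1+\psi_1$, so that $\psi_1+a/2=S+n/2$. The hypotheses of \eqref{4-9} become
\begin{equation}
\kappa R>\omega|\psi|^2,\qquad R=|y|^2+2n-1-\omega .
\label{4-10}
\end{equation}
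In particular $R>0$ and $S>1/2$. Using \eqref{4-4} and $y'=\lambda(\phi+\psi)+(1-\kappa)y$, we compute
\[
\tfrac12\Phi'=\kappa\big(|y|^2+n-1\big)+y_2+\omega\big(|y|^2+a+a\psi_1-n\psi_2\big).
\]
Let
\[
\theta=\frac{|y|^2+n-1}{R}=1-\frac{n-\omega}R=\frac12+\frac{|y|^2+\omega-1}{2R}\ge\frac12 .
\]
By \eqref{4-10} and the identity $|y|^2+a=\frac14(a^2+n^2)+\frac12|y+1|^2$,
\begin{equation}
\frac{\Phi'}{2\omega}\ge\Big(\theta\psi_1^2+a\psi_1+\frac{a^2}4\Big)+\Big(\theta\psi_2^2-n\psi_2+\frac{n^2}4\Big)+J,
\label{4-11}
\end{equation}
where
\[
J=\frac12|y+1|^2+\frac{y_2}\omega=\frac12\Big|y+1+\frac i\omega\Big|^2-\frac1{2\omega^2}\ge-\frac12 .
\]

\emph{Case 1: $n\le\omega$.} Here $\theta\ge1$, so the right side of \eqref{4-11} is at least $(S+n/2)^2+J$. This is positive if $J>0$. If $J\le0$, then $y_1\le0$ and $y_2\le0$. Hence $n\ge1$ and $(S+n/2)^2>1$, so it is positive again.

\emph{Case 2: $n>\omega$.} Since $\theta\ge1/2$, the second bracket in \eqref{4-11} is at least $-n^2/4$. The first equals $(S+n/2)^2-(1-\theta)(S-y_1)^2$. By \eqref{4-10}, $R\ge y_1^2+2(n-\omega)$, and therefore $2(n-\omega)y_1^2\le R^2/4$. Since $0<1-\theta\le1/2$,
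\[
(1-\theta)(S-y_1)^2\le S^2+\frac{2(n-\omega)y_1^2}R\le S^2+\frac R4 .
\]
Using $Sn\ge S\omega=(R+\omega)/2$, we conclude that
\[
\frac{\Phi'}{2\omega}\ge Sn-\frac R4-\frac12\ge\frac R4>0 .
\]
This proves \eqref{4-9}.

On the mode of a constant coefficient we have $K>0$ and $\Phi'=2\Phi\re\gamma$. By \eqref{4-9}, $\Phi\ne0$ on this mode for every $\omega\ge1$. As $\omega\to\infty$ we have $\gamma\sim\sqrt{i\omega}$, and $\Phi/|\phi|^2\sim\sqrt2\,\omega^{3/2}$. By continuity in $\omega$, $\Phi>0$ on the mode for every $\omega\ge1$. Thus $\Phi>0$ for $X$ near $-\infty$, and \eqref{4-9} excludes a first zero in $(-\infty,z_0]$.
\end{proof}

\begin{proposition}\label{specB}
Let $\nu=1$ and $\kappa_-<1<\kappa_+$. If $\kappa$ is nondecreasing on $(-\infty,z_0]$ and nonincreasing on $[z_0,\infty)$, then $D$ has no zero in $\HH$.
\end{proposition}

\begin{proof}
We first exclude zeros on the imaginary axis. Eigenvalues occur in conjugate pairs, so by Proposition \ref{evans} and Lemma \ref{low} it suffices to consider $\lambda=i\omega$ with $\omega\ge1$. Lemma \ref{high} applies to $X$ at $z_0$ and to $\tilde X$ at $-z_0$. Normalize both so that $\phi(z_0)=\tilde\phi(-z_0)=1$, which multiplies $D$ by a nonzero number. Then \eqref{4-3} gives
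\begin{align*}
2\omega\re D&=2\omega(S+\tilde S)+2(y_1\tilde y_2+y_2\tilde y_1)\\
&=\Phi+\tilde\Phi+(y_1+\tilde y_2-1)^2+(y_2+\tilde y_1-1)^2>0 .
\end{align*}

Each $\kappa_h=\min\{\kappa,h\}$, $\kappa_+\le h\le\max\kappa$, satisfies the same hypotheses. By the preceding step and Lemma \ref{bound}, its Evans function has no zero on the imaginary axis and none outside a fixed half--disc. By the argument principle, the number of zeros in $\HH$ is independent of $h$. For $h=\kappa_+$, the coefficient $\kappa_h$ is nondecreasing, and this number is zero by Lemma \ref{specA}.
\end{proof}

\subsection{From spectral to nonlinear stability}
We use the main theorem of Mascia and Zumbrun \cite{MZ}. It applies to smooth systems of viscous conservation laws that have a symmetric hyperbolic--parabolic form and are genuinely coupled at the end states. The speed of the hyperbolic block must differ from $s$, and the inviscid characteristic speeds at the end states must be simple and different from $s$. The theorem states that a Lax profile has the nonlinear stability property in Theorem \ref{thm3}, including \eqref{1-4}, provided that:
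\begin{itemize}
\item[(i)] the linearized operator has no eigenvalue in $\HH\setminus\{0\}$;
\item[(ii)] the profile is a transversal connection;
\item[(iii)] the outgoing characteristic eigenvectors and the jump of the end states are linearly independent.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm3}]
Multiplying the first equation of \eqref{1-1} by $\sigma'(v)$ symmetrizes the system. Its hyperbolic block has speed $0\ne s$. The characteristic speeds are $\pm\sqrt{\sigma'}$, and the eigenvectors $(1,\mp\sqrt{\sigma'})$ are not in the kernel of the viscosity matrix $\operatorname{diag}(0,\mu)$. Thus the structural hypotheses hold.

Condition (i) is Lemma \ref{specA} in case (A). In case (B) with constant viscosity, either $\kappa$ is nondecreasing and Lemma \ref{specA} applies, or Proposition \ref{specB} does. Condition (ii) holds because the profile joins a repelling point of the scalar equation \eqref{2-1} to an attracting one. Finally, the only outgoing eigenvector is $(1,-\sqrt{\kappa_+})$, while the jump is a nonzero multiple of $(1,1)$. This gives (iii).
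\end{proof}

\section{Unstable shock profiles}\label{sec5}
We first choose the coefficients in \eqref{4-2}, and then find a stress and a viscosity that produce them. Let $c>2$, $L>0$ and $\varepsilon>0$, and set
\begin{equation}
(\kappa,\nu)=
\begin{cases}
(1/2,\ \varepsilon),& z<0,\\
(c^2,\ \varepsilon),& 0<z<L,\\
(4,\ 1/\varepsilon),& L<z<L+1,\\
(4,\ \varepsilon),& z>L+1 .
\end{cases}
\label{5-1}
\end{equation}

\begin{lemma}\label{step}
For every $N$ there are $c$, $L$ and $\varepsilon$ such that \eqref{4-2} with the coefficients \eqref{5-1} has at least $N$ eigenvalues with $\re\lambda>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit $\varepsilon\to0$.} Let $\re\lambda>0$. Let $X$ be the solution that decays at $-\infty$ and has $\phi(0)=1$. With $\gamma=\gamma(\varepsilon\lambda,4)$, define
\[
D_\varepsilon(\lambda)=\Big[\chi+\Big(1+\frac{\varepsilon\lambda}\gamma\Big)\phi+\frac\gamma{\varepsilon\lambda}\,y\Big](L+1).
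\]
By \eqref{4-3} for constant coefficients, this analytic function vanishes exactly when $X$ decays at $+\infty$. All limits below are locally uniform in $\re\lambda>0$ and follow from \eqref{A-2}.

At $z=0$, $X$ tends to $(1,1,1/2)$. On $(0,L)$, the matrix $\varepsilon^{-1}\A(\varepsilon\lambda,c^2)$ has eigenvalues
\[
\frac{1-c^2}\varepsilon+O(1),\qquad \frac\lambda{c-1}+O(\varepsilon),\qquad -\frac\lambda{c+1}+O(\varepsilon).
\]
The corresponding eigenvectors tend to the basis $(1,1,1-c^2)$, $(1,c,0)$, $(1,-c,0)$. With $\rho=1/(2(c^2-1))$,
\[
(1,1,\tfrac12)=-\rho\,(1,1,1-c^2)+(1+\rho)\Big[\frac{c+1}{2c}(1,c,0)+\frac{c-1}{2c}(1,-c,0)\Big].
\]
The first component dies out in the limit. Up to a nonvanishing analytic factor, the limit at $z=L$ is therefore
\[
\phi=1+\eta,\qquad \chi=\psi=c(1-\eta),\qquad\text{where}\quad
\eta=\frac{c-1}{c+1}\,e^{-\lambda T},\quad T=\frac{2cL}{c^2-1}.
\]
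On $(L,L+1)$, the equations tend to $\phi'=0$, $\chi'=\lambda\phi$, $\psi'=-\lambda\psi$. Finally, $\varepsilon\lambda/\gamma\to1$, so the functional defining $D_\varepsilon$ tends to $2\phi+2\chi-\psi$. Up to the same factor, $D_\varepsilon$ thus converges to
\[
D_0(\lambda)=2(1+\lambda)(1+\eta)+c\,(2-e^{-\lambda})(1-\eta).
\]

\emph{Step 2: zeros of $D_0$.} Put
\[
Z(\lambda)=-\frac{2(1+\lambda)}{2-e^{-\lambda}},\qquad W(\lambda)=\frac{c+1}{c-1}\cdot\frac{c-Z(\lambda)}{c+Z(\lambda)} .
\]
Near $\lambda_0=3\pi i/2$, the equation $D_0=0$ is equivalent to $e^{-\lambda T}=W(\lambda)$. The number $Z(\lambda_0)$ is not real, and
\[
\re Z(\lambda_0)=\frac{3\pi-4}5>1 .
\]
Moreover, $|W|<1$ is equivalent to $c^2(\re Z-1)>|Z|^2-\re Z$. We fix $c$ so large that $0<|W(\lambda_0)|<1$.

Choose $L$ so that $T=4k/3$ with $k\in\mathbb N$, and write $\lambda=\lambda_0+\zeta/T$. Since $e^{-\lambda_0T}=1$, the equation becomes
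\[
e^{-\zeta}=W(\lambda_0+\zeta/T).
\]
As $k\to\infty$, it converges locally uniformly to $e^{-\zeta}=W(\lambda_0)$. The latter has infinitely many roots, all with $\re\zeta=-\log|W(\lambda_0)|>0$. By Hurwitz's theorem, $D_0$ has at least $N$ distinct zeros with $\re\lambda>0$ when $k$ is large. A second application of the theorem gives the same for $D_\varepsilon$ when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By the scaling in Section \ref{sec2}, we may take $s=-1$. Smooth each jump in \eqref{5-1} monotonically over a short interval. The transfer matrix of \eqref{4-2} across $[-1,L+2]$ depends continuously on the coefficient matrix in $L^1$, locally uniformly in $\lambda$. By Hurwitz's theorem, $N$ unstable eigenvalues persist if the intervals are short enough. The new functions $\kappa$ and $\nu$ are smooth, positive, and constant near $\pm\infty$. Moreover, $\kappa$ is first nondecreasing and then nonincreasing.

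Define $V$ by
\[
\nu V'=C_*\exp\int_0^z\frac{1-\kappa}\nu,\qquad V(-\infty)=v_- .
\]
Since $\kappa_-<1<\kappa_+$, the right side decays exponentially at both ends. We choose $C_*\ne0$ so that $V(+\infty)=v_+$. Then $V$ is a diffeomorphism from $\R$ onto the open interval between $v_-$ and $v_+$. Set
\[
\sigma'(V(z))=\kappa(z),\qquad \mu(V(z))=\nu(z).
\]
These functions are constant near $v_\pm$, so they extend smoothly and positively to $\R$, and (B) holds. Integrating $(\nu V')'=(1-\kappa)V'$ from $-\infty$ gives \eqref{2-1}. Hence $(V,V+\mathrm{const})$ is a noncharacteristic profile, and its eigenvalue equations are \eqref{4-2}. Each decaying solution of \eqref{4-2} yields the eigenfunction $(r,q)=(\phi',\chi')$.
\end{proof}

\appendix
\section{Decaying solutions and the Evans function}\label{app}
The construction is the usual one; compare \cite{GZ,PW}.

\subsection{Constant coefficients}
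The eigenvalues of $\A(\lambda,\kappa)$ are the roots of
\begin{equation}
\gamma^2(\gamma+\lambda+\kappa)=(\gamma+\lambda)^2 .
\label{A-1}
\end{equation}
The root $\gamma=0$ occurs only for $\lambda=0$. If $\gamma=ik$ with real $k\ne0$, then $\varsigma=\lambda+ik$ solves $\varsigma^2+k^2\varsigma+\kappa k^2=0$, which forces $\re\lambda<0$. Thus no root is imaginary when $\lambda\in\HH\setminus\{0\}$. For large $|\lambda|$, the roots are asymptotic to $\pm\sqrt\lambda$ and $-\lambda$. Taking $\lambda$ large and positive, we see by connectedness that exactly one root has positive real part throughout $\HH\setminus\{0\}$.

For $\kappa\ne1$ and small $\lambda$, the three roots are
\begin{equation}
1-\kappa+O(\lambda),\qquad \frac{\lambda}{\sqrt\kappa-1}+O(\lambda^2),\qquad -\frac{\lambda}{\sqrt\kappa+1}+O(\lambda^2).
\label{A-2}
\end{equation}
The root $\gamma(\lambda,\kappa)$ is the first of these if $\kappa<1$, and the second if $\kappa>1$.

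\subsection{Variable coefficients}
\begin{proof}[Proof of Proposition \ref{evans}]
Let $\A_-=\A(\lambda,\kappa_-)$ and $\gamma=\gamma(\lambda,\kappa_-)$. The spectrum of $\A_--\gamma$ lies in the closed left half--plane. Hence $|e^{(\A_--\gamma)t}|\le C(1+t)^2$ for $t\ge0$, locally uniformly in $\lambda$. Since $\kappa-\kappa_-$ decays exponentially, the equation
\[
Y(z)=\mathbf e(\gamma)+\int_{-\infty}^ze^{(\A_--\gamma)(z-z')}\big(\A(\lambda,\kappa(z'))-\A_-\big)Y(z')\,dz'
\]
is solved by contraction on a half--line $(-\infty,-z_1]$. We set $X=e^{\gamma z}Y$ and extend it to $\R$ by \eqref{4-2}. This solution is continuous in the parameters and analytic for $\re\lambda>0$. If $\kappa_-<1$, the construction includes $\lambda=0$.

For $\tilde X$ we use the variables $(\tilde\phi,\tilde\chi,\tilde r)$ with $\tilde r=\tilde y/\lambda$. They satisfy
\[
\tilde\phi'=\lambda\tilde r,\qquad \tilde\chi'=\lambda(\tilde\phi+\tilde r),\qquad
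\tilde r'=\tilde\phi+\tilde\chi+\big(1-\kappa(-z)-\lambda\big)\tilde r .
\]
If $\kappa_+>1$, then by \eqref{A-2} the eigenvector $(1,1+\lambda/\gamma,\gamma/\lambda)$, with $\gamma=\gamma(\lambda,\kappa_+)$, tends to $(1,\sqrt{\kappa_+},1/(\sqrt{\kappa_+}-1))$ as $\lambda\to0$. So this construction also includes $\lambda=0$. All bounds are uniform for the family $\kappa_h$.

Differentiation shows that \eqref{4-3} is independent of $z$, with any solution of \eqref{4-2} in place of $X$. For $\lambda\ne0$, the solutions that decay at $+\infty$ form a two--dimensional space. Letting $z\to+\infty$ shows that they are annihilated by this nonzero linear functional, so they form its kernel. Thus $D(\lambda)=0$ exactly when $X$ decays at $+\infty$.

At $\lambda=0$ we have $y'=(1-\kappa)y$, so $y>0$ and $\phi=\chi>0$. Also $\tilde\phi=1$ and $\tilde\chi=\sqrt{\kappa_+}$. Finally, $\tilde r>0$, because it is positive near $-\infty$ and $\tilde r'>0$ at any zero. Therefore $D(0)>0$.
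\end{proof}

\begin{thebibliography}{99}

\bibitem{BFZ} B. Barker, H. Freist\"uhler and K. Zumbrun, Convex entropy, Hopf bifurcation, and viscous and inviscid shock stability, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 309--372.

\bibitem{BHRZ} B. Barker, J. Humpherys, K. Rudd and K. Zumbrun, Stability of viscous shocks in isentropic gas dynamics, \emph{Comm. Math. Phys.} 281 (2008), 231--249.

\bibitem{BLZ} B. Barker, M. Lewicka and K. Zumbrun, Existence and stability of viscoelastic shock profiles, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 491--532.

\bibitem{GZ} R. Gardner and K. Zumbrun, The gap lemma and geometric criteria for instability of viscous shock profiles, \emph{Comm. Pure Appl. Math.} 51 (1998), 797--855.

\bibitem{HH} L. He and F. Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, \emph{J. Differential Equations} 269 (2020), 1226--1242.

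\bibitem{HWZ} F. Huang, Y. Wang and J. Zhang, Stability of composite waves consisting of a non-classical Liu shock and a rarefaction wave for a non-convex viscoelastic system, arXiv:2610.13151.

\bibitem{JGK} C. K. R. T. Jones, R. Gardner and T. Kapitula, Stability of travelling waves for non-convex scalar viscous conservation laws, \emph{Comm. Pure Appl. Math.} 46 (1993), 505--526.

\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differ. Uravn.} 4 (1968), 721--734.

\bibitem{KM} S. Kawashima and A. Matsumura, Stability of shock profiles in viscoelasticity with non-convex constitutive relations, \emph{Comm. Pure Appl. Math.} 47 (1994), 1547--1569.

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 93--131.

\bibitem{MM} A. Matsumura and M. Mei, Nonlinear stability of viscous shock profile for a non-convex system of viscoelasticity, \emph{Osaka J. Math.} 34 (1997), 589--603.

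\bibitem{MN85} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 2 (1985), 17--25.

\bibitem{MN94} A. Matsumura and K. Nishihara, Asymptotic stability of traveling waves for scalar viscous conservation laws with non-convex nonlinearity, \emph{Comm. Math. Phys.} 165 (1994), 83--96.

\bibitem{MeN} M. Mei and K. Nishihara, Nonlinear stability of travelling waves for one dimensional viscoelastic materials with non-convex nonlinearity, \emph{Tokyo J. Math.} 20 (1997), 241--264.

\bibitem{N} K. Nishihara, Stability of traveling waves with degenerate shock for system of one-dimensional viscoelastic model, \emph{J. Differential Equations} 120 (1995), 304--318.

\bibitem{PW} R. L. Pego and M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, \emph{Philos. Trans. Roy. Soc. London Ser. A} 340 (1992), 47--94.

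\bibitem{VY} A. Vasseur and L. Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient, \emph{Commun. Math. Sci.} 14 (2016), 2215--2228.

\bibitem{ZLLLM} G. Zhao, J. Li, X. Li, C. Liu and M. Mei, Nonlinear stability of viscous shock waves for the one--dimensional Navier--Stokes equations with singular viscosity, arXiv:2611.25645.

\end{thebibliography}
\end{document}
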